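\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ALG}{\ensuremath{\mathrm{ALG}}}
\newcommand{\OPT}{\ensuremath{\mathrm{OPT}}}
\newcommand{\LFD}{\ensuremath{\mathrm{LFD}}}
\newcommand{\GD}{\ensuremath{\mathrm{GD}}}
\newcommand{\ASG}[1]{\ensuremath{\mathrm{ASG}_{#1}}}
\newcommand{\VC}[1]{\ensuremath{\mathrm{VC}_{#1}}}
\newcommand{\IR}[1]{\ensuremath{\mathrm{IR}_{#1}}}
\newcommand{\PAG}[1]{\ensuremath{\mathrm{Pag}_{#1}}}
\newcommand{\CE}[1]{\ensuremath{\mathcal{C}^{#1}_{\eta_0,\eta_1}}}
\newcommand{\CM}[1]{\ensuremath{\mathcal{C}^{#1}_{\mu_0,\mu_1}}}
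\newcommand{\ABC}{\ensuremath{(\alpha,\beta,\gamma)}}
\newcommand{\ZP}{\ensuremath{\mathbb{Z}^+}}
\newcommand{\hard}{\geq_{\mathrm{o}}}

\title{Complexity Classes for Online Problems \\ via Fractional String Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berg, Boyar, Favrholdt, and Larsen classify online problems with binary predictions by comparing them with asymmetric string guessing. They obtain a strict hierarchy of classes, complete problems at every level, and lower bounds for all hard problems. They also show that paging with discard predictions belongs to the level given by the cache size, but is not complete for it.

We give a short, self-contained proof of this classification. The main step is that a deterministic paging algorithm can match the cost of any sequence of \emph{fractional} guesses. Integral guesses then give membership, and halving the predictions gives non-completeness. The argument has no blocks, phases, or case analysis. It extends non-completeness from cache size at least five to cache size at least two, and the resulting algorithms match the known deterministic lower bounds for paging along the entire trade-off curve.
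\end{abstract}

\section{Introduction}

In competitive analysis~\cite{ST85}, the cost of an online algorithm is measured against that of an optimal offline solution. If each request arrives with a bit predicting that solution, one also wants to know how the cost grows with the number of wrong bits. Following Antoniadis et al.~\cite{ABEFHLPS23}, an algorithm is \ABC-competitive if, up to an additive constant, it pays at most $\alpha$ times the optimum, plus $\beta$ for each wrong prediction of~$0$, plus $\gamma$ for each wrong prediction of~$1$. These two error counts are denoted $\mu_0$ and $\mu_1$, and they may be replaced by other error measures, $\eta_0$ and $\eta_1$.

Berg, Boyar, Favrholdt, and Larsen~\cite{BBFL} turned this notion into a complexity theory, which Berg~\cite{B25} extended to maximization problems. Their class \CE{t} consists of the problems that are no harder than $(1,t)$-Asymmetric String Guessing (\ASG{t}), a variant of a problem from advice complexity~\cite{BFKM17}. Their main result is the following classification, all of which is proven here.
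\begin{itemize}
\item For every pair of error measures, the classes form a strict hierarchy (Theorem~\ref{thm:hierarchy}).
\item For insertion monotone error measures, $t$-Bounded Degree Vertex Cover and $t$-Bounded Overlap Interval Rejection are \CE{t}-complete (Theorem~\ref{thm:complete}).
\item Every \ABC-competitive algorithm for a \CM{t}-hard problem has $\alpha+\beta\geqslant t$ and $\alpha+(t-1)\gamma\geqslant t$ (Theorem~\ref{thm:lower}).
\item Paging with Discard Predictions and cache size $t$ (\PAG{t}) is in \CM{t}, but is not \CM{t}-hard (Theorem~\ref{thm:paging}). The latter is shown in~\cite{BBFL} for $t\geqslant 5$, and here for $t\geqslant 2$.
\end{itemize}

In~\cite{BBFL}, the last two items rest on three separate analyses of paging. Membership uses an upper bound from~\cite{ABEFHLPS23}, and the lower bounds are transferred from a theorem of the same paper. For non-hardness, a new algorithm cuts the input into blocks that can end in two ways. A proposition and three lemmas, with cases depending on the errors and on the number of distinct pages in a block, lead to the guarantee $(t-\frac{1}{3t^2},\,2t,\,1-\frac{1}{3t^2})$. We know of no other proof of non-hardness.

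We need only one statement about paging, Lemma~\ref{lem:credit}. Guessing $y_i$ when the true bit is $x_i$ costs $y_i+t\,x_i(1-y_i)$ in \ASG{t}. The lemma says that a paging algorithm can achieve this cost for any numbers $y_i\in[0,1]$ supplied online. Taking $y$ from a guessing algorithm proves membership. Taking $y$ to be half the prediction gives the guarantee $(\frac{t+1}{2},\frac{t-1}{2},\frac12)$, which improves on the one above in every coordinate and is impossible for \ASG{t}. Paging is thus easier than string guessing because it can hedge. The lower bounds for hard problems need no paging at all: they can be read off from the adversary that separates the classes.

The algorithm behind Lemma~\ref{lem:credit} is Young's GreedyDual~\cite{Y94}, in the credit formulation known as Landlord~\cite{Y02}. We analyze it by the usual charging argument for paging viewed as a covering problem; see Bansal, Buchbinder, and Naor~\cite{BBN12} and, in particular, Koufogiannakis and Young~\cite{KY13}. Using predictions to bias a covering algorithm is also an existing idea. Bamas, Maggiori, and Svensson~\cite{BMS20} do so for online primal-dual algorithms, and Antoniadis, Eli\'a\v{s}, Polak, and Venzin~\cite{AEPV24} discount the weights of predicted elements in an offline setting. Our contribution is the observation that the credits $1-y_i$ reproduce exactly the objective function of \ASG{t}, and the use of this fact for both membership and non-hardness. Recent optimal trade-offs for caching~\cite{SPDD26} concern randomized algorithms with predicted request times, which is a different model.

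For the first two items, we keep the ideas of~\cite{BBFL}: an adversary that contradicts every guess, and a reduction to disjoint stars. The savings there are more modest. The adversary is analyzed only once, and the stars do not depend on the algorithm's answers, so no reduction template is needed. We do not revisit the further examples of hard problems in~\cite{BBFL} ($k$-Spill, $2$-SAT Deletion, and Dominating Set).

\section{Preliminaries}

The definitions are those of~\cite{BBFL}. All problems are minimization problems, all algorithms are deterministic, and infeasible solutions have infinite cost. An instance is a triple $I=(x,\hat{x},r)$, where $r=\langle r_1,\ldots,r_n\rangle$ is the request sequence, $x\in\{0,1\}^n$ encodes an optimal solution, and $\hat{x}\in\{0,1\}^n$ is a prediction of~$x$. The bit $\hat{x}_i$ arrives with $r_i$, whereas $x$ stays hidden until all requests have been served. We write $|x|=\sum_i x_i$.

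\subsection{Competitiveness and Error Measures}

An \emph{error measure} is a nonnegative function of $(x,\hat{x})$. It is \emph{insertion monotone} if inserting correctly predicted bits never increases it. The canonical measures,
\[
\mu_0=\sum_{i=1}^n x_i(1-\hat{x}_i) \quad\text{and}\quad \mu_1=\sum_{i=1}^n (1-x_i)\hat{x}_i,
\]
are insertion monotone. So is the zero measure, which models problems without predictions.

\begin{definition}
For $\alpha,\beta,\gamma\geqslant 0$, an algorithm \ALG{} is \emph{\ABC-competitive} with respect to $(\eta_0,\eta_1)$ if there is a constant $\kappa$ such that every instance $I$ satisfies
\[
\ALG(I)\leqslant \alpha\cdot\OPT(I)+\beta\cdot\eta_0(I)+\gamma\cdot\eta_1(I)+\kappa .
\]
\end{definition}

\subsection{Relative Hardness and Reductions}

\begin{definition}
Fix a pair of error measures. A problem $Q$ is \emph{as hard as} a problem $P$, written $Q\hard P$, if $P$ has an \ABC-competitive algorithm whenever $Q$ has one.
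\end{definition}

This relation is clearly reflexive and transitive. A \emph{strict online reduction} from $P$ to $Q$ turns each algorithm $\ALG'$ for $Q$ into an algorithm \ALG{} for $P$, and each instance $I$ of $P$ into an instance $I'$ of $Q$, so that
\[
\ALG(I)\leqslant\ALG'(I')+a,\qquad \OPT(I')\leqslant\OPT(I),\qquad \eta_b(I')\leqslant\eta_b(I),
\]
for $b\in\{0,1\}$ and a constant $a$. Substituting these inequalities into the guarantee for $\ALG'$ shows that $Q\hard P$.

Except in Remark~\ref{rem:top}, we take $\alpha$, $\beta$, and $\gamma$ to be constants, although~\cite{BBFL} lets them depend on the instance. This does not weaken the classification, since we prove inclusions, membership, and hardness by strict online reductions, and every separation is witnessed by a constant triple.

\section{Asymmetric String Guessing}

\begin{definition}
Let $t\in\ZP\cup\{\infty\}$. In \ASG{t}, the $i$th request asks for a guess, $y_i\in\{0,1\}$, and carries no information besides $\hat{x}_i$. With the convention $\infty\cdot 0=0$, the cost is
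\[
c_t(x,y)=\sum_{i=1}^n\big(y_i+t\cdot x_i(1-y_i)\big).
\]
Thus, $\OPT(I)=|x|$.
\end{definition}

For finite $t$, we use the same formula to define $c_t(x,y)$ for all $y\in[0,1]^n$. Scaling the predictions by $\gamma\in[0,1]$ gives
\begin{equation}\label{eq:scale}
c_t(x,\gamma\hat{x})=\big(t-(t-1)\gamma\big)\cdot|x|+(t-1)\gamma\cdot\mu_0+\gamma\cdot\mu_1 .
\end{equation}
Indeed, a position with $(x_i,\hat{x}_i)$ equal to $(0,0)$, $(0,1)$, $(1,0)$, or $(1,1)$ contributes $0$, $\gamma$, $t$, or $t-(t-1)\gamma$, respectively, to both sides. An algorithm for \ASG{t} can use $\gamma=0$ and $\gamma=1$, and the next lemma shows that it can achieve nothing in between.

\begin{lemma}\label{lem:asg}
For $t\in\ZP$, \ASG{t} has an \ABC-competitive algorithm with respect to $(\mu_0,\mu_1)$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $\alpha\geqslant 1$,\label{it:one}
\item $\alpha+\beta\geqslant t$, and\label{it:beta}
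\item $\alpha\geqslant t$ or $\gamma\geqslant 1$.\label{it:gamma}
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Towards necessity:}
On $x=\hat{x}=1^n$, there is no error and every algorithm pays at least $n=\OPT$. This gives~\ref{it:one}.

The guesses depend only on $\hat{x}$, so after fixing $\hat{x}$ we may let $x_i=1-y_i$ for all $i$. If the algorithm guesses $p$ ones and $q$ zeros, it pays $p+tq$, while $\OPT=q$. For $\hat{x}=0^n$, the errors are $(\mu_0,\mu_1)=(q,0)$, and for $\hat{x}=1^n$, they are $(0,p)$. Hence, competitiveness requires, respectively,
\[
p+(t-\alpha-\beta)\,q\leqslant\kappa
\qquad\text{and}\qquad
(1-\gamma)\,p+(t-\alpha)\,q\leqslant\kappa .
\]
Since $p+q=n$ is arbitrarily large, neither inequality can have two positive coefficients. This gives~\ref{it:beta} and~\ref{it:gamma}.

\textbf{Towards sufficiency:}
If $\alpha\geqslant t$, always guess $0$, at cost $t|x|$. Otherwise $\gamma\geqslant1$, and we guess $\hat{x}$. By~\eqref{eq:scale}, this costs $|x|+(t-1)\mu_0+\mu_1$, which is at most $\alpha|x|+(t-\alpha)\mu_0+\mu_1$, as $\mu_0\leqslant|x|$ and $\alpha\geqslant1$. Finally, $t-\alpha\leqslant\beta$.
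\end{proof}

\section{Hierarchies of Complexity Classes}

\begin{definition}
For $t\in\ZP\cup\{\infty\}$, the class \CE{t} consists of the problems $P$ with $\ASG{t}\hard P$ with respect to $(\eta_0,\eta_1)$. A problem $P$ is \emph{hard} for the class if $P\hard\ASG{t}$, and \emph{complete} if it is both hard and a member.
\end{definition}

\begin{theorem}\label{thm:hierarchy}
For every pair of error measures,
\[
\CE{1}\subsetneq\CE{2}\subsetneq\CE{3}\subsetneq\cdots\subsetneq\CE{\infty},
\]
and for $t<s\leqslant\infty$, no problem in \CE{t} is \CE{s}-hard.
\end{theorem}
\begin{proof}
Let $t<s\leqslant\infty$. Since $c_t\leqslant c_s$, the identity is a reduction from \ASG{t} to \ASG{s}, so $\CE{t}\subseteq\CE{s}$.

Being $(t,0,0)$-competitive does not depend on the error measures. By Lemma~\ref{lem:asg}, \ASG{t} has such an algorithm and \ASG{t+1} does not. Therefore, every problem in \CE{t} has one, and no \CE{s}-hard problem does. In particular, $\ASG{s}\in\CE{s}\setminus\CE{t}$.
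\end{proof}

\begin{theorem}\label{thm:lower}
Let $t\in\ZP$. An \ABC-competitive algorithm for a \CM{t}-hard problem satisfies conditions~\ref{it:one}--\ref{it:gamma} of Lemma~\ref{lem:asg}. In particular, $\alpha+\beta\geqslant t$ and $\alpha+(t-1)\gamma\geqslant t$.
\end{theorem}
\begin{proof}
By hardness, \ASG{t} also has an \ABC-competitive algorithm, so Lemma~\ref{lem:asg} applies. The last inequality follows from~\ref{it:one} and~\ref{it:gamma}.
\end{proof}

\section{Examples of $\boldsymbol{\CE{t}}$-Complete Problems}

\begin{definition}
In \emph{$t$-Bounded Degree Vertex Cover} (\VC{t}), the vertices of a graph of maximum degree at most $t$ arrive one by one, each with its edges to earlier vertices. A vertex can be selected only on arrival. The selected vertices must cover all edges, and the cost is their number. The string $x$ is the indicator vector of a minimum cover.

\emph{$t$-Bounded Overlap Interval Rejection} (\IR{t}) is the same problem, except that the requests are intervals and two intervals are adjacent if they overlap. Selecting an interval means rejecting it.
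\end{definition}

As in the reductions of~\cite{BBFL}, $x$ may be any minimum cover. For binary strings $x$ and $y$, let $X=\{i\mid x_i=1\}$ and $Y=\{i\mid y_i=1\}$, so that
\[
c_t(x,y)=|Y|+t\cdot|X\setminus Y| .
\]

\begin{lemma}\label{lem:member}
For $t\in\ZP\cup\{\infty\}$ and all error measures, \VC{t} and \IR{t} are in \CE{t}.
\end{lemma}
\begin{proof}
Pass the predictions to an algorithm for \ASG{t}, and let $y$ be its guesses. Select vertex $i$ if $i\in Y$ or if $i$ has an earlier neighbor outside $Y$. Every edge is covered, because its earlier endpoint is in $Y$ or its later endpoint is selected.

Each selected vertex outside $Y$ is the later endpoint of an edge with both endpoints outside $Y$. Since $X$ is a cover, such an edge meets $X\setminus Y$, so there are at most $t\cdot|X\setminus Y|$ such edges. The cost is therefore at most $c_t(x,y)$. The two instances have the same $x$ and $\hat{x}$, and hence the same optimum and errors.
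\end{proof}

\begin{lemma}\label{lem:hard}
For $t\in\ZP$ and insertion monotone error measures, \IR{t} is \CE{t}-hard, and so is \VC{t}, even on star forests.
\end{lemma}
\begin{proof}
Let $\ALG'$ be an algorithm for \VC{t}. To guess the $i$th bit, give $\ALG'$ an isolated vertex, $v_i$, with prediction $\hat{x}_i$, and guess $1$ if $v_i$ is selected. Complete the instance $I'$ by attaching $t$ new leaves to $v_i$ for each $i\in X$, all with prediction~$0$.

The set $\{v_i\mid i\in X\}$ is a minimum cover, so $\OPT(I')=|x|$. The leaves are then correctly predicted, so the errors do not increase. For each $i\in X\setminus Y$, $\ALG'$ must select all $t$ leaves of $v_i$. Hence, $\ALG'(I')\geqslant|Y|+t\cdot|X\setminus Y|=c_t(x,y)$.

For \IR{t}, present $v_i$ as the open interval $(it,it+t)$ and its leaves as the open intervals $(it+j-1,it+j)$, $1\leqslant j\leqslant t$.
\end{proof}

The two lemmas, together with Theorem~\ref{thm:hierarchy} for the last claim, give the following.

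\begin{theorem}\label{thm:complete}
For $t\in\ZP$ and insertion monotone error measures, \VC{t} and \IR{t} are \CE{t}-complete, and \VC{t} remains so on star forests and on interval graphs. The unbounded problems, \VC{\infty} and \IR{\infty}, belong to \CE{\infty} and are hard for every finite level, so they belong to no finite level.
\end{theorem}

\begin{remark}\label{rem:top}
If $\alpha$ may depend on $n$, the unbounded problems are not \CE{\infty}-hard, as shown in~\cite{BBFL}. Indeed, all degrees are below $n$, so the rule of Lemma~\ref{lem:member} with $Y=\emptyset$ is $(n,0,0)$-competitive. In contrast, against $x_i=1-y_i$, an algorithm for \ASG{\infty} either pays $\infty$, or pays $n$ while $\OPT=0$.
\end{remark}

\section{Paging and $\boldsymbol{\CM{t}}$}

In paging, an initially empty cache holds at most $t$ pages from a universe of more than $t$ pages. A request to a page outside the cache is a \emph{fault}. The page must then be loaded, after an eviction if the cache is full, and the cost is the number of faults. Let \LFD{} be Belady's optimal offline algorithm~\cite{B66}, which evicts the page whose next request is furthest away.

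\begin{definition}[\cite{ABEFHLPS23}]
In \emph{Paging with Discard Predictions} (\PAG{t}), $x_i=1$ if \LFD{} evicts the page $r_i$ after request $i$ and before any further request to that page. Otherwise, $x_i=0$.
\end{definition}

Thus, $|x|$ counts the evictions of \LFD, and $|x|\leqslant\OPT(I)$.

\subsection{Paging with Fractional Guesses}

Suppose that each request, $r_i$, comes with a number $y_i\in[0,1]$. Algorithm~\ref{alg:gd}, denoted $\GD_y$, is GreedyDual~\cite{Y94,Y02} with weight $1-y_i$ on the $i$th request.

\begin{algorithm}[ht]
\caption{$\GD_y$}\label{alg:gd}
\begin{algorithmic}[1]
\For{each request $r_i$}
  \If{$r_i$ is a fault and the cache is full}
    \State Let $\delta$ be the smallest credit of a page in cache
    \State Subtract $\delta$ from the credit of every page in cache \label{line:subtract}
    \State Evict one page with credit $0$
  \EndIf
  \State Load $r_i$ if it is not in cache, and set its credit to $1-y_i$
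\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:credit}
For every instance $I=(x,\hat{x},r)$ of \PAG{t} and every $y\in[0,1]^n$,
\[
\GD_y(I)\leqslant c_t(x,y)+t .
\]
\end{lemma}
\begin{proof}
Whenever credit is subtracted from a page, bill the amount to the latest request for that page. Let $b_i$ be the total billed to request $i$, and let $D$ be the sum of the values $\delta$ over all executions of Line~\ref{line:subtract}. Then $0\leqslant b_i\leqslant 1-y_i$ and $\sum_i b_i=tD$.

When a page is evicted, its latest request, $i$, has lost all its credit, so $y_i+b_i=1$. Different evictions correspond to different requests, and at most $t$ faults cause no eviction. Hence,
\[
\GD_y(I)\leqslant t+\sum_{i=1}^n(y_i+b_i)=t+\sum_{i=1}^n y_i+tD .
\]

Each execution of Line~\ref{line:subtract} involves $t$ pages, all different from the requested page. After serving this request, \LFD{} holds the requested page, so it lacks one of these $t$ pages. It has evicted that page since its latest request, $i$, which means that $x_i=1$. Thus, every $\delta$ is billed to at least one request with $x_i=1$, and
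\[
D\leqslant\sum_{i=1}^n x_ib_i\leqslant\sum_{i=1}^n x_i(1-y_i).
\]
Combining the two displays proves the lemma.
\end{proof}

\subsection{$\boldsymbol{\PAG{t}}$ is a Member, but is not Hard}

\begin{theorem}\label{thm:paging}
Let $t\in\ZP$.
\begin{enumerate}[label=(\roman*)]
\item $\PAG{t}\in\CE{t}$, for every pair of error measures.\label{it:member}
\item For every $\gamma\in[0,1]$, \PAG{t} has a $\big(t-(t-1)\gamma,\,(t-1)\gamma,\,\gamma\big)$-competitive algorithm with respect to $(\mu_0,\mu_1)$.\label{it:tradeoff}
\item If $t\geqslant 2$, then \PAG{t} is not \CM{t}-hard.\label{it:nothard}
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Towards~\ref{it:member}:}
Pass the predictions to an algorithm, $\ALG'$, for \ASG{t}, and run $\GD_y$ with its guesses, $y$. Let $I'$ be the guessing instance with the same $x$ and $\hat{x}$ as $I$. The errors are unchanged, $\OPT(I')=|x|\leqslant\OPT(I)$, and $\GD_y(I)\leqslant\ALG'(I')+t$ by Lemma~\ref{lem:credit}.

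\textbf{Towards~\ref{it:tradeoff}:}
Run $\GD_y$ with $y=\gamma\hat{x}$, and apply Lemma~\ref{lem:credit}, Equation~\eqref{eq:scale}, and $|x|\leqslant\OPT(I)$.

\textbf{Towards~\ref{it:nothard}:}
With $\gamma=\frac12$, the algorithm from~\ref{it:tradeoff} has $\alpha=\frac{t+1}{2}<t$ and $\gamma<1$. By Theorem~\ref{thm:lower}, no hard problem has such an algorithm.
\end{proof}

This completes the proof of the classification, and no external result has been used in the arguments.

The condition $t\geqslant2$ cannot be dropped. Every competitive paging algorithm has $\alpha\geqslant1$, since \OPT{} is unbounded on correctly predicted instances, and \ASG{1} has a $(1,0,0)$-competitive algorithm. Thus, \PAG{1} is \CM{1}-hard.

\subsection{Pareto-Optimal Paging}

Antoniadis et al.~\cite{ABEFHLPS23} prove that no deterministic algorithm for \PAG{t} is \ABC-competitive with respect to $(\mu_0,\mu_1)$ if $\alpha+\beta<t$ or $\alpha+(t-1)\gamma<t$. They match both bounds at $(1,t-1,1)$, and classical algorithms match them at $(t,0,0)$. Theorem~\ref{thm:paging}\ref{it:tradeoff} supplies the line segment between these two points.

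\begin{corollary}\label{cor:pareto}
For $t\geqslant2$, \PAG{t} has an \ABC-competitive algorithm with respect to $(\mu_0,\mu_1)$ if and only if $\alpha\geqslant1$, $\alpha+\beta\geqslant t$, and $\alpha+(t-1)\gamma\geqslant t$.
\end{corollary}
\begin{proof}
Necessity follows from the bounds just stated. For sufficiency, use Theorem~\ref{thm:paging}\ref{it:tradeoff} with the parameter $g=\max\{0,\frac{t-\alpha}{t-1}\}\in[0,1]$. The three conditions give $t-(t-1)g\leqslant\alpha$, $(t-1)g\leqslant\beta$, and $g\leqslant\gamma$.
\end{proof}

\section{Concluding Remarks and Future Work}

The classification of Berg et al.\ follows from comparing each problem with the single function $c_t(x,y)$. Vertex Cover and Interval Rejection correspond to integral guesses, while paging can also realize fractional ones. By Lemma~\ref{lem:asg} and Corollary~\ref{cor:pareto}, this accounts for the whole difference: for $t\geqslant 2$, the triples achievable for \PAG{t} form the convex hull of those achievable for \ASG{t}.

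Since $c_t(x,y)$ is also the expected cost of guessing $1$ with probability $y_i$, fractional guessing may be a useful starting point for the randomized theory proposed in~\cite{BBFL}. For randomized paging with discard predictions, the question from~\cite{ABEFHLPS23} about the best dependence on $\mu_1$ is not addressed by our argument.

\end{document}
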